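\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title{Accessible hyperbolic components of the tricorn without Fatou coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
  Inou and Kawahira proved that infinitely many hyperbolic components of odd
  period of the tricorn can be reached by a path in its complement.
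  We give a short elementary proof, valid for every large odd period.
  It follows the directions of the successive steps of the critical orbit,
  and needs neither Fatou coordinates nor quasiconformal maps.
\end{abstract}

\maketitle

\section{Introduction}

For $c\in\C$, let $f_c(z)=\bar z^2+c$, and let $K(f_c)$ be the set of points
with bounded orbit. The \emph{tricorn}
\[
  \cM^*=\{c\in\C \mid K(f_c)\text{ is connected}\}
\]
is the anti-holomorphic counterpart of the Mandelbrot set
\cite{CHRS,MilnorCubic}. It is connected \cite{Nakane}, but not path connected
\cite{HS}. The trouble occurs at hyperbolic components of odd period. Their
boundaries consist of parabolic parameters \cite{MNS}, and other parts of
$\cM^*$, called decorations, accumulate on whole arcs of these boundaries.
Parameter rays do not help in reaching such a component: when the period is at
least three, no ray accumulating on it lands \cite{IM}.

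Hubbard and Schleicher \cite{HS} observed that some boundary arcs nevertheless
carry no decorations, and left open whether there are infinitely many.
Inou and Mukherjee \cite{IM} established such arcs for periods one and three.
Inou and Kawahira \cite{IK} then found them on a sequence of components tending
to $c=-2$. The purpose of this article is to give a simpler proof of their
theorem, in the following form (see Definition~\ref{def:access} for the
terminology).

\begin{thm}[Inou--Kawahira]
  \label{thm:main}
  For every sufficiently large odd integer $N$, there is a hyperbolic component
  of period $N$ whose boundary contains an undecorated arc. In particular,
  $\Int\cM^*$ contains infinitely many hyperbolic components of odd period that
  are accessible from $\C\setminus\cM^*$.
\end{thm}

The proof in \cite{IK}, the only earlier one we know of, verifies a condition in
the repelling Ecalle cylinder of a parabolic map. It constructs polynomial-like
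restrictions and straightens them. It then proves exponential estimates for the
hybrid conjugacies and for B\"ottcher and Fatou coordinates, and locates the
decorations by adapting a theorem of Rivera-Letelier \cite{RL}. The conclusion
is carried to the parameter plane by parabolic implosion.

We replace all of this by a direct estimate on the critical orbit. For suitable
$c$ near $-2$, the return map $f_c^N$ is linearly conjugate to a perturbation
$g$ of $w\mapsto\bar w^2+t$ with $t$ almost positive. The orbit $w_k=g^k(0)$
may spend an arbitrarily long time near $1/2$, so we cannot afford a fixed error
at each step. However, the steps $d_k=w_{k+1}-w_k$ satisfy
$d_{k+1}=p_k\overline{d_k}$, where $p_k$ is a difference quotient of $g$. Hence
\[
  d_{k+2}=p_{k+1}\,\overline{p_k}\,d_k ,
\]
and the arguments of $p_{k+1}$ and $p_k$ nearly cancel. The total turning of the
steps is therefore controlled by the \emph{length} of the orbit, however many
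steps it takes. So the orbit moves steadily to the right. Either it converges to
a non-repelling fixed point, or it leaves in a known direction, in which
$K(f_c)$ is absent. The undecorated arc appears where these two behaviors meet.

Two ideas come from \cite{IK}: to work near $-2$, where the Julia set is close
to a segment, and to leave in the direction of a non-real cube root of unity.
The rescaling in Section~\ref{sec:scaling} is a version of a classical one
\cite{DH,EE,McMullen}, adapted to the tricorn in \cite[\S3]{IK}; see also
\cite{Kawahira}. We prove the form that we need. The cancellation above is an
elementary substitute for the fact, exploited in \cite{HS,IM,IK}, that passage
through a perturbed anti-holomorphic parabolic point preserves Ecalle height.
The only results from dynamics that we quote are the textbook facts recalled in
Section~\ref{sec:prelim}.

The article is organized as follows. Section~\ref{sec:prelim} gives a sufficient
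condition for accessibility. Section~\ref{sec:scaling} puts the return map into
a normal form and finds a sector of escaping points. Section~\ref{sec:orbit}
estimates the critical orbit of the normal form, and Section~\ref{sec:proof}
proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The tricorn}

The second iterate $f_c^2(z)=(z^2+\bar c)^2+c$ is a polynomial whose critical
points are $0$ and the points of $f_c^{-1}(0)$. The classical theory
\cite[\S\S8, 9]{Milnor} thus shows that $c\in\cM^*$ if and only if
$0\in K(f_c)$, that $\cM^*$ is closed, and that any attracting cycle of $f_c$
attracts the orbit of $0$. In particular, $f_c$ has at most one attracting
cycle, and if it has one then $c\in\cM^*$. Attracting cycles persist under
perturbation. A \emph{hyperbolic component} is a connected component of the open
set of parameters with an attracting cycle; its \emph{period} is the period of
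that cycle. Periods of cycles are always exact periods.

Let $z$ be a point of odd period $N$ and put
$\rho=|\partial_{\bar z}f_c^N(z)|$. Its cycle is \emph{attracting} if $\rho<1$
and \emph{non-repelling} if $\rho\le1$. By the chain rule,
\begin{equation}
  \label{eq:multiplier}
  (f_c^{2N})'(z)=\rho^2 .
\end{equation}
We also use that $K(f_c)\subset\{|z|\le2\}$ when $|c|\le2$, and that
$K(f_{-2})=[-2,2]$. These follow from $|f_c(z)|\ge|z|^2-2$ and from
$f_{-2}(2\cos\zeta)=2\cos2\bar\zeta$.

\subsection{Poincar\'e functions}

Let $F$ be a polynomial with a fixed point $\beta$ of multiplier $\lambda$,
where $|\lambda|>1$. By Koenigs' theorem \cite[\S8]{Milnor}, there is a unique
entire function $L$ with
\begin{equation}
  \label{eq:poincare}
  F(L(v))=L(\lambda v),\qquad L(0)=\beta,\qquad L'(0)=-1 .
\end{equation}
If $F$ and $\beta$ depend holomorphically on parameters, then $L(v)$ is jointly
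holomorphic in $v$ and the parameters. For $F=f_{-2}^2$ and $\beta=2$, we have
$\lambda=16$ and $L(v)=2\cos\sqrt v$.

\subsection{Accessibility}

\begin{defn}
  \label{def:access}
  A hyperbolic component $\cH$ is \emph{accessible} if some path in
  $\C\setminus\cM^*$ converges to a point of $\partial\cH$. A smooth open arc
  $\gamma\subset\partial\cH$ is \emph{undecorated} if it cuts a neighborhood of
  itself into two sides, one in $\cH$ and the other in $\C\setminus\cM^*$.
\end{defn}

Every point of an undecorated arc is reached by a short normal segment in
$\C\setminus\cM^*$, so a component with such an arc is accessible.

\begin{lem}[A sufficient condition for accessibility]
  \label{lem:criterion}
  Let $N$ be odd and let $\cU\subset\C$ be a connected open set. Suppose that
  \begin{enumerate}
    \item for every $c\in\cU\cap\cM^*$, the map $f_c$ has a non-repelling cycle
          of period $N$;
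    \item $\cU$ contains a parameter with an attracting cycle of period $N$,
          and a parameter outside $\cM^*$.
  \end{enumerate}
  Then the boundary of some hyperbolic component of period $N$ contains an
  undecorated arc.
\end{lem}

\begin{proof}
  Let $\cA$ be the set of $c\in\cU$ with an attracting cycle of period $N$, and
  let $\cE=\cU\setminus\cM^*$. These sets are open, disjoint and non-empty.
  Let $X$ be the set of $c\in\C$ for which the discriminant of $f_c^{2N}(z)-z$
  vanishes. By (1) and \eqref{eq:multiplier}, $\cU\subset\cA\cup\cE\cup X$.

  The discriminant is a polynomial in $c$ and $\bar c$, and is non-zero at
  $c=0$. So $X$ is the zero set of a non-zero real polynomial in two variables,
  which we may take square-free. Hence $X$ is nowhere dense and, by B\'ezout's
  theorem, is a smooth curve outside a finite set $Y$.

  The connected set $\cU\setminus Y$ is covered by $\overline{\cA}$ and
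  $\overline{\cE}$ and meets both. It therefore contains a point
  $c_*\in\overline{\cA}\cap\overline{\cE}$, which necessarily lies in $X$.
  Take a neighborhood $\cV\subset\cU$ of $c_*$ that is cut by the smooth arc
  $\gamma=X\cap\cV$ into two connected sides. Each side lies in $\cA$ or in
  $\cE$. Both of these open sets meet $\cV$, so one side lies in $\cA$ and the
  other in $\cE$. The first side lies in a single hyperbolic component $\cH$ of
  period $N$. Finally
  $\gamma\subset\overline{\cH}\cap\overline{\cE}\subset\partial\cH$.
\end{proof}

\section{Scaling limit}
\label{sec:scaling}

Throughout, we write
\[
  N=2n+1,\qquad \eps=16^{-n},\qquad c=-2+\eps s,\qquad \omega=e^{2\pi i/3}.
\]
Define $H_n(u,s)=f_c^{2n}(c+\eps u)$. This is a polynomial in $u$, $s$ and
$\bar s$, and
\begin{equation}
  \label{eq:return}
  f_c^N(z)=H_n(\bar z^2/\eps,s).
\end{equation}

\begin{lem}
  \label{lem:limit}
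  As $n\to\infty$, the functions $H_n$ converge locally uniformly on $\C^2$,
  together with all their derivatives, to
  \[
    H(u,s)=2\cos\sqrt{u+\ell(s)},\qquad\text{where }
    \ell(s)=\frac{14s-4\bar s}{15}.
  \]
\end{lem}

\begin{proof}
  We treat $\bar s$ as an independent variable $s'$. Put $a=-2+\eps s$,
  $b=-2+\eps s'$ and $F(z)=(z^2+b)^2+a$, and let $(u,s,s')$ range over a bounded
  subset of $\C^3$. At $(z,a,b)=(2,-2,-2)$, the partial derivatives of $F$ in
  $z$, $a$, $b$ are $16$, $1$, $4$. So $F$ has a fixed point
  \[
    \beta=2-\eps\,\frac{s+4s'}{15}+O(\eps^2)
  \]
  with multiplier $\lambda=16+O(\eps)$. Let $L$ be as in \eqref{eq:poincare}.
  Since $L(v)=\beta-v+O(v^2)$ uniformly, we can write $-a-\eps u=L(v)$ with
  \[
    v=\eps\Bigl(u+\frac{14s-4s'}{15}\Bigr)+O(\eps^2).
  \]
  Now $F$ is even and $\lambda^n\eps=(1+O(\eps))^n\to1$. Hence
  \[
    F^n(a+\eps u)=F^n(L(v))=L(\lambda^nv)
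    \longrightarrow 2\cos\sqrt{u+\frac{14s-4s'}{15}}
  \]
  uniformly. These functions are holomorphic in $(u,s,s')$, so their derivatives
  converge as well. It remains to set $s'=\bar s$.
\end{proof}

Let $s_0=3\pi^2/8$, and note that $0<s_0<4$. Then $\ell(s_0)=\pi^2/4$, so that
\[
  H(0,s_0)=0,\qquad \partial_uH(0,s_0)=-2/\pi .
\]
We now choose the scale so that the coefficient of $\bar w^2$ in the return map
is exactly $1$, and use the critical value as the parameter. Because of this
choice, no rate of convergence is needed in Lemma~\ref{lem:limit}.
Let $\D$ be the open unit disk.

\begin{prop}
  \label{prop:normal}
  There is a constant $M\ge1$ with the following property. For all large $n$,
  there are a diffeomorphism $t\mapsto c_n(t)=-2+\eps s$ from $\D$ onto an open
  subset of $\C$, and numbers $\kappa=\kappa(n,t)\neq0$, such that for
  $c=c_n(t)$,
  \begin{equation}
    \label{eq:g}
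    g(w):=\frac{f_c^N(\eps\kappa w)}{\eps\kappa}=t+\phi(\bar w^2).
  \end{equation}
  Here $\phi$ is a polynomial, depending on $n$ and $t$, which for $\eta=M\eps$
  satisfies
  \begin{equation}
    \label{eq:phi}
    \phi(0)=0,\qquad |\phi'(v)-1|\le\eta|v|\quad\text{for }|v|\le1/\eta .
  \end{equation}
  Moreover, $s\to s_0$ and $\kappa\to-\pi\omega/2$ as $n\to\infty$, uniformly
  for $t\in\D$.
\end{prop}

\begin{proof}
  The map $\kappa\mapsto\kappa/\bar\kappa^2$ is a local diffeomorphism of
  $\C\setminus\{0\}$ and sends $-\pi\omega/2$ to $-2/\pi$. Using its local
  inverse, define $\kappa=\kappa_n(s)$, for $s$ near $s_0$ and $n$ large, by
  \[
    \kappa/\bar\kappa^2=\partial_uH_n(0,s).
  \]
  By Lemma~\ref{lem:limit}, $\kappa_n$ converges in $C^1$ near $s_0$ to a
  function $\kappa_\infty$ with $\kappa_\infty(s_0)=-\pi\omega/2$. Hence
  $\tau_n(s)=H_n(0,s)/\kappa_n(s)$ converges in $C^1$ to
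  $H(0,s)/\kappa_\infty(s)$. This limit vanishes at $s_0$. Its differential
  there is a non-zero multiple of $\ell$, which is invertible since
  $\ell(x+iy)=\frac23x+\frac65iy$. By the inverse function theorem, for large
  $n$ the maps $\tau_n$ have smooth inverses on a fixed disk about $0$, and
  these inverses converge uniformly. For $t\in\D$, put
  $s=\tau_n^{-1}(\eps t)$ and $\kappa=\kappa_n(s)$. Then $s\to s_0$ and
  $\kappa\to-\pi\omega/2$ uniformly.

  By \eqref{eq:return}, equation \eqref{eq:g} holds with
  \[
    \phi(v)=\frac{H_n(\eps\bar\kappa^2v,s)-H_n(0,s)}{\eps\kappa},
    \qquad\text{so that}\qquad
    \phi'(v)=\frac{\partial_uH_n(\eps\bar\kappa^2v,s)}{\partial_uH_n(0,s)} .
  \]
  The denominator on the right tends to $-2/\pi$, and $\partial_u^2H_n$ is
  bounded on bounded sets, uniformly in $n$. Thus $|\phi'(v)-1|\le M\eps|v|$ for
  $|v|\le1/\eps$, with $M\ge1$ independent of $n$ and $t$. This implies
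  \eqref{eq:phi}.
\end{proof}

The next two lemmas carry information from $g$ back to $f_c$. In both,
$c=c_n(t)$, and $n$ is large independently of $t\in\D$. In particular,
$|s|<4$, $|\kappa|\ge1$ and, since $s\to s_0>0$, also $|c|\le2$.

\begin{lem}
  \label{lem:period}
  For large $n$, if $g(w)=w$ and $|w|\le4$, then $z=\eps\kappa w$ has period
  $N$ under $f_c$.
\end{lem}

\begin{proof}
  We have $z=O(\eps)$, $f_c(z)=-2+O(\eps)$ and $f_c^2(z)=2+O(\eps)$. If
  $|y-2|\le1$, then $|f_c(y)-2|\le5|y-2|+4\eps$. As $5^n\eps\to0$, induction
  gives $|f_c^j(z)-2|=O(5^j\eps)$ for $2\le j\le n$. So $f_c^j(z)\ne z$ for
  $1\le j\le n$, and every proper divisor of $N$ is at most $n$.
\end{proof}

\begin{lem}
  \label{lem:escape}
  Fix $\delta>0$. For large $n$, if $\eta|w|^2\ge\delta$ and
  $|\arg w|\le1/10$, then $\eps\kappa w\notin K(f_c)$.
\end{lem}

\begin{proof}
  We have $f_c(\eps\kappa w)=c+\eps u$ with $u=\eps\bar\kappa^2\bar w^2$. Since
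  $\bar\kappa^2\to\pi^2\omega/4$, for large $n$ the point $u$ lies in
  \[
    \Sigma=\{u \mid |u|\ge\delta/M,\ |\arg u-2\pi/3|\le1/4\}.
  \]
  On $\Sigma$ we have $\im u>0$ and $\re u\le-|u|/4$. If $|u|\ge16$, then
  $\re(c+\eps u)\le-2+\eps(\re s-4)<-2$, so $c+\eps u$ escapes.

  It remains to treat the compact set $\Sigma'=\Sigma\cap\{|u|\le16\}$. For
  $u\in\Sigma'$, the number $\sqrt{u+\pi^2/4}$ is not real, so
  $H(u,s_0)\notin[-2,2]=K(f_{-2})$. By compactness there is $j$ such that
  $|f_{-2}^j(H(u,s_0))|>3$ for all $u\in\Sigma'$. By Lemma~\ref{lem:limit},
  \[
    |f_c^{2n+j}(c+\eps u)|=|f_c^j(H_n(u,s))|>2
  \]
  on $\Sigma'$ for large $n$. So again $c+\eps u$ escapes.
\end{proof}

\section{Estimate of the critical orbit}
\label{sec:orbit}

In this section $\eta>0$ is small, $\phi$ is any polynomial satisfying
\eqref{eq:phi}, and
\[
  g(w)=t+\phi(\bar w^2),\qquad
  t\in T_\eta:=\{t \mid 1/8<|t|<1,\ |\arg t|<\eta\}.
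\]
All constants, including those in $O(\cdot)$, are absolute. Put
\[
  w_k=g^k(0),\qquad d_k=w_{k+1}-w_k,\qquad x_k=\re w_k .
\]
For $\theta<\pi/2$, the sector $S(\theta)=\{z\ne0 \mid |\arg z|\le\theta\}$ is
closed under addition. Integrating \eqref{eq:phi} gives
\begin{equation}
  \label{eq:phi2}
  \Bigl|\frac{\phi(v)}{v}-1\Bigr|\le\frac{\eta|v|}{2},\qquad
  \Bigl|\arg\frac{\phi(v)}{v}\Bigr|\le\eta|v|
  \qquad(0<|v|\le1/\eta).
\end{equation}
Let $m$ be the first index with $|w_m|>4$, with $m=\infty$ if there is none.
Since $w_1=t$, we have $m\ge2$. The following lemma is the heart of the proof.
Its bound does not depend on $m$.

\begin{lem}
  \label{lem:steps}
  There is a constant $A\ge4$ such that, for all small $\eta$, we have
  $d_k\in S(A\eta)$ for $0\le k<m$.
\end{lem}

\begin{proof}
  Consider the symmetric polynomial
  \[
    q(y,y')=\frac{\phi(y^2)-\phi(y'^2)}{y-y'}
    =(y+y')\int_0^1\phi'\bigl(ry^2+(1-r)y'^2\bigr)\,dr .
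  \]
  By \eqref{eq:phi}, $q(y,y')=(1+O(\eta))(y+y')$ for $|y|,|y'|\le5$. By Cauchy's
  estimate, both partial derivatives of $q$ are $1+O(\eta)$ for $|y|,|y'|\le4$.
  Put $p_k=q(\bar w_k,\bar w_{k+1})$. Then
  \begin{equation}
    \label{eq:step}
    d_{k+1}=p_k\,\overline{d_k},\qquad\text{and hence}\qquad
    d_{k+2}=p_{k+1}\,\overline{p_k}\,d_k .
  \end{equation}

  Suppose that $k+2<m$ and $d_0,\dots,d_{k+1}\in S(\theta)$, where
  $\eta\le\theta\le\theta_*$ and $\theta_*$ is a small constant. We claim that
  \begin{equation}
    \label{eq:turn}
    d_{k+2}\in S\bigl(\theta+C\theta\,(x_{k+2}-x_k)\bigr)
  \end{equation}
  for a constant $C\ge1$. Indeed, $w_k+w_{k+1}$ and $w_{k+2}-w_k$ are sums of
  steps in $S(\theta)$. So they lie in $S(\theta)$, and
  \[
    |w_k+w_{k+1}|\ge\re d_0\ge\tfrac19,\qquad
    |w_{k+2}-w_k|\le2(x_{k+2}-x_k).
  \]
  In particular $p_k\ne0$. By the symmetry of $q$,
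  \[
    \xi:=\frac{p_{k+1}-p_k}{p_k}
    =\frac{q(\bar w_{k+2},\bar w_{k+1})-q(\bar w_k,\bar w_{k+1})}
          {q(\bar w_k,\bar w_{k+1})}
    =(1+O(\eta))\,\frac{\bar w_{k+2}-\bar w_k}{\bar w_k+\bar w_{k+1}} .
  \]
  Thus $|\arg\xi|=O(\theta)$ and $|\xi|=O(x_{k+2}-x_k)$. If $\theta_*$ is small
  enough, then $\re\xi>0$, and so
  \[
    |\arg(1+\xi)|\le|\im\xi|\le C\theta\,(x_{k+2}-x_k).
  \]
  Since $d_{k+2}=|p_k|^2(1+\xi)\,d_k$ by \eqref{eq:step}, this proves
  \eqref{eq:turn}.

  Now let $A=3e^{8C}$, take $\eta\le\theta_*/A$, and put
  \[
    \theta_k=3\eta\exp\bigl(C(x_{k-1}+x_k)\bigr)\qquad(1\le k<m).
  \]
  Then $\theta_k\le A\eta\le\theta_*$, because $x_{k-1},x_k\le4$. We show by
  induction that $d_0,\dots,d_k\in S(\theta_k)$ for $1\le k<m$. For $k=1$,
  both $d_0=t$ and $d_1=\phi(\bar t^{\,2})$ lie in $S(3\eta)$, by
  \eqref{eq:phi2}. Suppose the assertion holds for $k+1$, and $k+2<m$. Then
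  $0\le x_k\le x_{k+1}\le x_{k+2}$, so $\theta_{k+1}\ge\eta$ and
  \[
    \theta_{k+1}\le\theta_{k+1}\bigl(1+C(x_{k+2}-x_k)\bigr)
    \le\theta_{k+1}e^{C(x_{k+2}-x_k)}=\theta_{k+2}.
  \]
  By \eqref{eq:turn} with $\theta=\theta_{k+1}$, it holds for $k+2$.
\end{proof}

\begin{prop}
  \label{prop:dichotomy}
  Let $\delta=1/(10A)$. For all small $\eta$, one of the following holds:
  \begin{enumerate}
    \item $g$ has a fixed point $w_*$ with $|w_*|\le4$ and
          $|\partial_{\bar w}g(w_*)|\le1$;
    \item there is $k$ with $\eta|w_k|^2\ge\delta$ and $|\arg w_k|\le1/10$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Suppose that $m=\infty$. By Lemma~\ref{lem:steps}, the steps are non-zero and
  $\sum|d_k|\le2\sum\re d_k\le8$. So $w_k$ converges to a fixed point $w_*$ with
  $|w_*|\le4$. By \eqref{eq:step},
  \[
    |d_{k+1}|/|d_k|=|p_k|\longrightarrow|q(\bar w_*,\bar w_*)|
    =|\partial_{\bar w}g(w_*)| .
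  \]
  As $d_k\to0$, this limit is at most $1$, and (1) holds.

  Suppose that $m<\infty$. Then $w_m=d_0+\dots+d_{m-1}\in S(A\eta)$, so $w_m$
  belongs to
  \[
    \Omega=\{w \mid |w|>4,\ |\arg w|\le A\eta|w|\}.
  \]
  Also $|w_m|\le17+O(\eta)$, so $\eta|w_m|^2<\delta$ for small $\eta$.
  Consider any $w\in\Omega$ with $\eta|w|^2<\delta$. By \eqref{eq:phi2},
  \begin{gather*}
    |g(w)|\ge(1-\delta/2)|w|^2-1\ge\tfrac34|w|^2\ge3|w|,\\
    |\arg\phi(\bar w^2)|\le2A\eta|w|+\eta|w|^2\le\tfrac34A\eta|w|^2=:\theta ,
  \end{gather*}
  where we used $|w|>4$, $A\ge4$ and $\delta\le1/40$. Since
  $\eta\le\theta\le1/10$, the sector $S(\theta)$ contains both $t$ and
  $\phi(\bar w^2)$, and hence their sum $g(w)$. Moreover
  $\theta\le A\eta|g(w)|$. Thus $g(w)\in\Omega\cap S(1/10)$.

  So the orbit of $w_m$ stays in $\Omega$, at least tripling in modulus at each
  step, until the first $k>m$ with $\eta|w_k|^2\ge\delta$. This $w_k$ lies in
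  $S(1/10)$, and (2) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $n$ be large, and take $c_n$, $\kappa$, $g$ and $\eta=M16^{-n}$ from
Proposition~\ref{prop:normal}. We check the hypotheses of
Lemma~\ref{lem:criterion} for the connected open set $\cU=c_n(T_\eta)$.

Let $t\in T_\eta$ and $c=c_n(t)$, and apply Proposition~\ref{prop:dichotomy}.
In the first case, $f_c$ has a non-repelling cycle of period $N$, by
Lemma~\ref{lem:period}. In the second case,
$f_c^{kN}(0)=\eps\kappa w_k\notin K(f_c)$ by Lemma~\ref{lem:escape}, so
$c\notin\cM^*$. This proves hypothesis (1).

Take $t=1/6$. On the disk $|w|\le1/4$ we have
\[
  |g(w)|\le\tfrac16+\tfrac1{16}+O(\eta)<\tfrac14,\qquad
  |\partial_{\bar w}g(w)|\le\tfrac12+O(\eta)<1 .
\]
So $g$ has an attracting fixed point in this disk. By Lemma~\ref{lem:period},
$f_c$ has an attracting cycle of period $N$.

Take $t=5/6$. A fixed point $w_*$ as in Proposition~\ref{prop:dichotomy}\,(1)
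would satisfy $2|w_*|(1+O(\eta))\le1$, and therefore
\[
  |t|\le|w_*|+|\phi(\bar w_*^2)|\le\tfrac34+O(\eta)<\tfrac56 ,
\]
which is absurd. So the second case occurs, and $c\notin\cM^*$. This proves
hypothesis (2).

By Lemma~\ref{lem:criterion}, for every large $n$ some hyperbolic component of
period $2n+1$ has an undecorated boundary arc, and is therefore accessible.
These components are distinct because their periods are. \qed

\end{document}
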